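\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Column selection and polynomial bases of optimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an infinite compact set $K\subset\R^d$ and $\varepsilon>0$, we construct a Schauder basis of $C(K)$ made of polynomials whose degrees are within a factor $1+\varepsilon$ of the smallest ones allowed by linear independence. This extends Privalov's theorem from the interval to all compact sets. We also extend the Bernstein--Erd\H{o}s interpolation theorem to all compact sets, with a constant depending only on $d$ and $\varepsilon$. Both results come from a column selection argument in which a lower and an upper barrier act on two different spaces of polynomials.
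\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$ be compact and let $C(K)$ be the space of real continuous functions on $K$, with the uniform norm $\Vert\cdot\Vert$. We write $\Pol_n$ for the polynomials of total degree at most $n$, seen as functions on the set under consideration, and $h_K(n)$ for the dimension of $\Pol_n$ on $K$.

A linearly independent sequence contains at most $h_K(n)$ elements of $\Pol_n$, and $\Pol_n$ can interpolate arbitrary data on at most $h_K(n)$ points. We ask how closely these limits can be approached by a Schauder basis of $C(K)$, and by a uniformly bounded interpolation process.

On $[-1,1]$, Faber \cite{Fa} showed that neither limit is attained. For interpolation, Bernstein \cite{Be} and Erd\H{o}s \cite{Er} found that a slightly larger degree is enough.

\begin{theoremA}[Bernstein, Erd\H{o}s]
For every $\varepsilon>0$ there is $C(\varepsilon)$ such that any data bounded by $1$ on the $n$ Chebyshev nodes can be interpolated by a polynomial of degree at most $(1+\varepsilon)n$ which is bounded by $C(\varepsilon)$ on $[-1,1]$.
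\end{theoremA}

The question of the minimal growth of degrees in a polynomial basis, associated with the names of Faber and Ul'yanov, took much longer. Privalov showed that a loss of a factor greater than one cannot be avoided \cite{Pr1}, and that any such factor suffices \cite{Pr2}.

\begin{theoremB}[Privalov]
For every $\varepsilon>0$, the space $C[-1,1]$ has a Schauder basis $(e_k)_{k\geqslant1}$ of polynomials with $\deg e_k\leqslant(1+\varepsilon)k$.
\end{theoremB}

Orthogonal versions were obtained in \cite{LS,KPS,Sk}, using Fourier analysis on the circle. For the exceptional subsets of the line on which Faber's theorem fails, see \cite{BDP} and its references. Theorem~A has analogues on spheres, on compact complex manifolds and on balls \cite{MO,LO,AMO}, where one multiplies the Lagrange polynomials of Fekete points by a peaking polynomial of small degree. On an arbitrary compact set there is no Fourier analysis, and such peaking polynomials need not exist. Fekete points then only give the bound $h_K(n)$ for the norm of the interpolation operator. We know of no published extension of either theorem to arbitrary compact sets, even for $d=1$.

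Our main result removes all assumptions on $K$.

\begin{theo}\label{th-basis}
Let $K\subset\R^d$ be an infinite compact set and let $\varepsilon>0$. Then $C(K)$ has a Schauder basis $(e_k)_{k\geqslant1}$ of polynomials such that, for all $n\geqslant 0$,
$$
\deg e_k\leqslant(1+\varepsilon)n\qquad\text{whenever }k\leqslant h_K(n).
$$
\end{theo}

Since $h_K(n)=\binom{n+d}{d}$ when no nonzero polynomial vanishes on $K$, we get the following.

\begin{coro}
Every infinite compact subset of $\R$ carries a polynomial Schauder basis with $\deg e_k\leqslant(1+\varepsilon)(k-1)$. Every compact subset of $\R^d$ that is not contained in an algebraic hypersurface carries one with $\deg e_k\leqslant(1+\varepsilon)\lceil(d!\,k)^{1/d}\rceil$.
\end{coro}

The first step of the proof is the corresponding extension of Theorem~A.

\begin{theo}\label{th-interp}
Let $K\subset\R^d$ be compact, $\varepsilon\in(0,1)$, $\nu\geqslant0$ and $k=\lfloor(1-\varepsilon)h_K(\nu)\rfloor$. There are $z_1,\dots,z_k\in K$ and $g_1,\dots,g_k\in\Pol_\nu$ such that $g_j(z_i)=\delta_{ij}$ and
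$$
\max_{y\in K}\sum_{j\leqslant k}|g_j(y)|\leqslant\frac{10}{\varepsilon}\Big(\frac{4d}{\varepsilon}\Big)^{d/2}.
$$
\end{theo}

By Faber's theorem, neither result holds in general with $\varepsilon=0$. Our proofs are not constructive, and we make no claim of orthogonality.

The starting point is Youssef's column selection theorem \cite{Yo}. There, the lower barrier of Spielman--Srivastava \cite{SS} and the upper barrier of Batson--Spielman--Srivastava \cite{BSS} are run together. Each chosen column receives a weight which suits both, and the weights are then estimated using the normalization of the columns. We let the two barriers act on different spaces. The lower one produces polynomials $p_j$ of large degree which separate the nodes, and the upper one controls polynomials $q_j$ of small degree. We take $g_j=p_jq_j$, and the Cauchy--Schwarz inequality turns the two Euclidean estimates into a uniform one.

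The paper is organized as follows. Section~2 contains the selection theorem. In Section~3 we apply it to polynomials and prove Theorem~\ref{th-interp}. In Section~4 we build long basic sequences of almost minimal degree with uniformly complemented span. In Section~5 we assemble them into a basis.

\section{Selecting from two families of columns}

We write $|\cdot|$ for Euclidean norms and for cardinalities. For $k<N$ the next statement is a version for two families of the weighted construction in \cite{Yo}. For $k>N$ it is the dual set lemma of \cite{BDM}. One argument gives both cases.

\begin{theo}\label{th-select}
Let $a_1,\dots,a_r\in\R^N$ and $c_1,\dots,c_r\in\R^M\setminus\{0\}$ satisfy $\sum a_ia_i^t=Id$ and $\sum c_ic_i^t\preceq Id$. Let $k\geqslant1$, $k\neq N$, and put
$$
\alpha=(\sqrt k-\sqrt N)^2,\qquad\beta=(\sqrt k+\sqrt M)^2.
$$
There are indices $i_1,\dots,i_k$ and weights $s_j>0$ such that $\sum_js_ja_{i_j}a_{i_j}^t$ has $\min(k,N)$ eigenvalues greater than $\alpha$, and $\sum_js_jc_{i_j}c_{i_j}^t\prec\beta\, Id$.
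\end{theo}

Set $\delta=1-\sqrt{N/k}$ and $\Delta=1+\sqrt{M/k}$. The barriers are
$$
b_l=(l-\sqrt{kN})\delta,\qquad u_l=(l+\sqrt{kM})\Delta,
$$
so that $b_k=\alpha$ and $u_k=\beta$. The potentials are $\Phi(A,b)=\Tr(A-b)^{-1}$ and $\Psi(B,u)=\Tr(u-B)^{-1}$. Their initial values $\Phi_0=\Phi(0,b_0)$ and $\Psi_0=\Psi(0,u_0)$ satisfy
$$
1/\delta-\Phi_0=1=1/\Delta+\Psi_0.
$$

\begin{defi}
A positive semidefinite $B$ is admissible at step $l$ if $B\prec u_l$ and $\Psi(B,u_l)\leqslant\Psi_0$. A positive semidefinite $A$ is admissible at step $l$ if $\Phi(A,b_l)\leqslant\Phi_0$ and, in addition,
\begin{itemize}
\item when $k>N$, we have $A\succ b_l$;
\item when $k<N$, the matrix $A$ has rank $l$ and its nonzero eigenvalues exceed $b_l$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem-up}
Let $B$ be admissible at step $l<k$. There is a positive definite quadratic form $F$ with $\sum F(c_i)\leqslant1$ such that $B+scc^t$ is admissible at step $l+1$ whenever $c\ne0$ and $F(c)\leqslant1/s$.
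\end{lem}

\begin{proof}
Put $R=(u_{l+1}-B)^{-1}$ and $\Gamma=\Psi(B,u_l)-\Psi(B,u_{l+1})\geqslant\Delta\Tr R^2$. Let $F(c)=c^tR^2c/\Gamma+c^tRc$. Then $\sum F(c_i)\leqslant1/\Delta+\Psi_0=1$. If $F(c)\leqslant1/s$, then $s\,c^tRc<1$, so $B+scc^t\prec u_{l+1}$. By the Sherman--Morrison formula,
$$
\Psi(B+scc^t,u_{l+1})=\Psi(B,u_{l+1})+\frac{c^tR^2c}{1/s-c^tRc}\leqslant\Psi(B,u_l).\qedhere
$$
\end{proof}

\begin{lem}\label{lem-low}
Let $A$ be admissible at step $l<k$. There is a quadratic form $G$ with $\sum G(a_i)\geqslant1$ such that $A+saa^t$ is admissible at step $l+1$ whenever $G(a)\geqslant1/s>0$.
\end{lem}

\begin{proof}
Let $\lambda_i$ be the eigenvalues of $A$, and put $p_i=(\lambda_i-b_l)^{-1}$ and $q_i=(\lambda_i-b_{l+1})^{-1}$. If $k>N$, then $p_i\leqslant\Phi_0<1/\delta$, so $\lambda_i>b_{l+1}$. If $k<N$, then $0<b_{l+1}<b_l$. In both cases $p_iq_i>0$, so
$$
\Gamma=\Phi(A,b_{l+1})-\Phi(A,b_l)=\delta\sum p_iq_i
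$$
has the sign of $\delta$. Put $R=(A-b_{l+1})^{-1}$ and $G(a)=a^tR^2a/\Gamma-a^tRa$.

Suppose that $G(a)\geqslant1/s$. Then $y=1/s+a^tRa$ satisfies $y\leqslant a^tR^2a/\Gamma$. It is positive if $k>N$ and negative if $k<N$, and in both cases $a^tR^2a/y\geqslant\Gamma$. Hence
$$
\Phi(A+saa^t,b_{l+1})=\Phi(A,b_{l+1})-a^tR^2a/y\leqslant\Phi(A,b_l).
$$
When $k<N$, the update multiplies $\det(A-b_{l+1})$ by $sy<0$, so exactly one more eigenvalue lies above $b_{l+1}$. This proves admissibility.

Since $q_i=p_i+\delta p_iq_i$, we have
$$
\sum G(a_i)=\frac{\sum q_i^2}{\Gamma}-\Gamma-\Phi(A,b_l)\geqslant1+\frac{\sum p_iq_i^2-\delta\left(\sum p_iq_i\right)^2}{\sum p_iq_i}.
$$
We check that the last numerator is nonnegative. If $k>N$, this follows from the Cauchy--Schwarz inequality and $\sum p_i\leqslant1/\delta$. If $k<N$, keeping only the $N-l$ zero eigenvalues bounds it from below by
$$
\frac{N-l}{b_l^2b_{l+1}^2}\big(|\delta|(N-l)-b_l\big),
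$$
and $b_l=|\delta|(\sqrt{kN}-l)\leqslant|\delta|(N-l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-select}]
Start from $A=0$ and $B=0$. At each step, the two lemmas give an index $i$ with $0<F(c_i)\leqslant G(a_i)$. Add $sa_ia_i^t$ to $A$ and $sc_ic_i^t$ to $B$, where $s=1/F(c_i)$. Stop after $k$ steps.
\end{proof}

\section{Application to polynomial interpolation}

The only property of polynomials behind the choice of nodes is the following classical fact on Hilbert functions.

\begin{lem}\label{lem-hilbert}
For any $S\subset\R^d$ and $0\leqslant m\leqslant n$, we have $h_S(n)\leqslant\big(\frac{n+1}{m+1}\big)^dh_S(m)$.
\end{lem}

\begin{proof}
Order the monomials by degree and then lexicographically. Keep those which are not, on $S$, combinations of earlier ones. The kept monomials are closed under taking divisors, and those of degree at most $n$ form a basis of $\Pol_n$ on $S$. Homogenize the latter to degree $n$, and let $\Sigma_n\subset\mathbb Z_+^{d+1}$ be the set of their exponents. Lowering a positive coordinate of an element of $\Sigma_{n+1}$ by one gives an element of $\Sigma_n$. Therefore
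$$
(n+1)|\Sigma_{n+1}|=\sum_{\gamma\in\Sigma_{n+1}}\sum_{i=0}^d\gamma_i\leqslant\sum_{\gamma\in\Sigma_n}\sum_{i=0}^d(\gamma_i+1)=(n+d+1)|\Sigma_n|.
$$
We conclude using $\frac{n+d+1}{n+1}\leqslant\big(\frac{n+2}{n+1}\big)^d$.
\end{proof}

We now look for Euclidean structures to which Theorem~\ref{th-select} applies. Let $K$ be finite, let $m,n'\geqslant0$, and put
$$
V=\Pol_m,\qquad V^+=\Pol_{m+n'},\qquad\rho=\Big(\frac{m+n'+1}{m+1}\Big)^d.
$$
Positive weights $(\mu_x)_{x\in K}$ define the scalar product $\sum\mu_xf(x)g(x)$ on $V$ and $V^+$. Let $\psi_x\in V$ and $\psi_x^+\in V^+$ represent evaluation at $x$. If $W\subset V^+$ is a nonzero subspace with a scalar product of its own, let $\varphi_x\in W$ represent evaluation at $x$. A hat denotes normalization of a nonzero vector.

The next lemma couples the optimal designs of Kiefer--Wolfowitz \cite{KW} with a form of radial isotropic position \cite{Ba,Fo}.

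\begin{lem}\label{lem-position}
There are weights $\mu_x>0$, a scalar product on $W$ and numbers $\tau_x\geqslant0$ such that
\begin{enumerate}
\item[(a)] $|\psi^+_x|^2\leqslant3\rho|\psi_x|^2$ for all $x$;
\item[(b)] $|\varphi_x||\psi_x|\leqslant1$ for all $x$, with equality when $\tau_x>0$;
\item[(c)] $\sum\tau_x\hat\varphi_x\hat\varphi_x^t=Id_W$ and $\sum\tau_x\hat\psi_x\hat\psi_x^t\preceq3\rho\,Id_V$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s\in\R^K$, take $\mu_x=e^{s_x}$ and put $\theta_x(s)=\mu_x|\psi_x|^2$ and $\theta^+_x(s)=\mu_x|\psi_x^+|^2$. Then $\sum\theta_x\hat\psi_x\hat\psi_x^t=Id_V$, and likewise for $V^+$.

Let $N=\dim W$ and $\Sigma=\{\tau\geqslant0:\sum\tau_x=N\}$. Let $T(s)$ be the set of $\tau\in\Sigma$ maximizing the determinant of the form $\sum\tau_x|\psi_x|^2f(x)g(x)$ on $W$. It is nonempty and convex, and $T$ has closed graph. For $\tau\in T(s)$, use this form as the scalar product of $W$. The derivative of its log-determinant in $\tau_x$ is $|\varphi_x|^2|\psi_x|^2$, and $\sum\tau_x|\varphi_x|^2|\psi_x|^2=N$. Maximality thus gives (b), and hence the first part of (c).

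For $S\subset K$, the matrix $\sum_{x\in S}\tau_x\hat\varphi_x\hat\varphi_x^t\preceq Id$ has rank at most $h_S(m+n')$. Taking the trace and using Lemma~\ref{lem-hilbert}, we get $\sum_{x\in S}\tau_x\leqslant\rho h_S(m)$. The same holds for $\theta^+$. For $s\geqslant0$ it follows that
$$
\langle s,\tau+\theta^+\rangle\leqslant2\rho\,\ell(s),\qquad\text{where }\ \ell(s)=\int_0^\infty h_{\{s>t\}}(m)\,dt\geqslant\max_xs_x.
$$

Let $D(s)$ be the log-determinant of the Gram matrix of a fixed basis of $V$. By the Cauchy--Binet formula, $D(s)=\log\sum_Ja_J\exp(\sum_{x\in J}s_x)$, where $a_J>0$ and $J$ runs over the sets for which $(\psi_x)_{x\in J}$ is a basis of $V$. So $D$ is convex, and its gradient is $\theta$. Choosing $J$ greedily in decreasing order of $s_x$ gives $\sum_{x\in J}s_x=\ell(s)$. Hence, with $c=D(0)-\log\min_Ja_J$,
$$
\langle s,\theta(s)\rangle\geqslant D(s)-D(0)\geqslant\ell(s)-c .
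$$

Fix $R>3c$ and put $v=\tau+\theta^+(s)-3\rho\,\theta(s)$. By Kakutani's fixed point theorem on $[0,R]^K\times\Sigma$, there is $(s,\tau)$ such that $\tau\in T(s)$ and $s$ is the point of $[0,R]^K$ nearest to $s+v$. Thus $v_x\geqslant0$ if $s_x>0$, and $v_x\leqslant0$ if $s_x<R$. The first property gives
$$
0\leqslant\langle s,v\rangle\leqslant\rho\,(3c-\ell(s)),
$$
so $\max s_x<R$. The second then gives $\tau+\theta^+\leqslant3\rho\,\theta$, which yields (a) and the second part of (c).
\end{proof}

In the next proposition, part (i) suffices for Theorem~\ref{th-interp}. Parts (ii) and (iii) will be needed in Section~4.

\begin{prop}\label{prop-main}
Let $K$ be finite, $Y\subset K$ and $0\leqslant m\leqslant n\leqslant n'$. Let $N$ be the dimension of $W=\{p\in\Pol_n:p|_Y=0\}$, let $M=h_K(m)$ and $1\leqslant k<N$, and put
$$
\Lambda=\sqrt{3\rho}\;\frac{\sqrt k+\sqrt M}{\sqrt N-\sqrt k}.
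$$
There are $z_1,\dots,z_k\in K$, polynomials $g_j\in\Pol_{n+m}$ with $g_j(z_i)=\delta_{ij}$, and $u\in\Pol_{2(n+m)}$ with $0\leqslant u\leqslant1$ and $u|_Y=0$, such that the following hold on $K$.
\begin{enumerate}
\item[(i)] $\sum_j|g_j|\leqslant\Lambda\sqrt u$.
\item[(ii)] There is a linear map $A:\ell_\infty(K)\to\Pol_{2(n+m)+n'}$ with $|Af|\leqslant\sqrt{3\rho}\,u\Vert f\Vert$ for all $f$, and $Ap=up$ for $p\in\Pol_{n'}$.
\item[(iii)] If $m\geqslant1$ and $0\leqslant l\leqslant m/2$, at least half of the indices $j$ satisfy
$$
|p-p(z_j)|\,|g_j|\leqslant14\Lambda^2\sqrt{\frac{d\rho\, lM}{mk}}\;\sqrt u\,\Vert p\Vert\qquad\text{for all }p\in\Pol_l.
$$
\end{enumerate}
\end{prop}

\begin{proof}
Use Lemma~\ref{lem-position} and put $u(y)=|\varphi_y|^2|\psi_y|^2$. Each factor is the sum of the squares of an orthonormal basis, so $u$ has the stated properties. Apply Theorem~\ref{th-select} to the vectors $\sqrt{\tau_x}\hat\varphi_x$ and $\sqrt{\tau_x/3\rho}\,\hat\psi_x$ with $\tau_x>0$. We obtain points $z_j$ with $u(z_j)=1$ and weights $\sigma_j>0$ such that the Gram matrix of $(\sqrt{\sigma_j}\hat\varphi_{z_j})_j$ is $\succ\alpha\,Id$ and
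\begin{equation}\label{eq-bessel}
\sum_j\sigma_j\hat\psi_{z_j}\hat\psi_{z_j}^t\preceq3\rho\beta\,Id .
\end{equation}
As in \cite{Yo}, the normalization of the vectors bounds the weights: $\alpha\leqslant\sigma_j\leqslant3\rho\beta$.

(i) Let $(p_j)$ be the basis dual to $(\sqrt{\sigma_j}\hat\varphi_{z_j})$ in the span of these vectors. Put $q_j=\sqrt{\sigma_j}\hat\psi_{z_j}$ and $g_j=p_jq_j$. Then $g_j(z_i)=\delta_{ij}|\varphi_{z_j}||\psi_{z_j}|=\delta_{ij}$, and
$$
\sum_jp_j(y)^2\leqslant|\varphi_y|^2/\alpha,\qquad\sum_jq_j(y)^2\leqslant3\rho\beta|\psi_y|^2 .
$$
Since $\Lambda^2=3\rho\beta/\alpha$, the Cauchy--Schwarz inequality gives (i).

(ii) Put $Af(y)=|\varphi_y|^2\sum_x\mu_xf(x)\psi_y(x)\psi^+_y(x)$. This is a polynomial in $y$ of the stated degree. If $p\in\Pol_{n'}$, then $p\psi_y\in V^+$, so the sum equals $p(y)|\psi_y|^2$. The bound follows from the Cauchy--Schwarz inequality and (a).

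(iii) Let $\chi_j$ be the orthogonal projection of $\hat\psi_{z_j}$ onto $\Pol_{m-2l}$, and $\xi_j=|\hat\psi_{z_j}-\chi_j|$. By Lemma~\ref{lem-hilbert}, $\Pol_{m-2l}$ has codimension at most $2dlM/m$ in $V$. So \eqref{eq-bessel} and $\sigma_j\geqslant\alpha$ give $\sum\xi_j^2\leqslant2d\Lambda^2lM/m$, and half of the indices satisfy $\xi_j^2\leqslant4d\Lambda^2lM/(mk)$.

Let $p\in\Pol_l$, $\Vert p\Vert\leqslant1$ and $f=p-p(z_j)$. The function $f^2\chi_j\in V$ vanishes at $z_j$, so it is orthogonal to $\hat\psi_{z_j}$. In the Euclidean norm of $V^+$ we therefore have
$$
|f\chi_j|^2=\langle f^2\chi_j,\chi_j-\hat\psi_{z_j}\rangle\leqslant2\xi_j|f\chi_j| ,
$$
and so $f\hat\psi_{z_j}$ has norm at most $4\xi_j$. By (a), its value at $y$ is at most $4\xi_j\sqrt{3\rho}\,|\psi_y|$ in modulus. Multiplying by $\sqrt{\sigma_j}\,|p_j(y)|\leqslant\Lambda|\varphi_y|$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-interp}]
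We may assume $k\geqslant1$. Replace $K$ by a finite subset on which the norm of every element of $\Pol_\nu$ is preserved up to a factor $1.05$. Take $Y=\emptyset$, $m=\lfloor\varepsilon(\nu+1)/4d\rfloor$ and $n=n'=\nu-m$. Then $\rho\leqslant(4d/\varepsilon)^d$ and $M\leqslant N$. Lemma~\ref{lem-hilbert} gives $N\geqslant(1-\varepsilon/4)h_K(\nu)$, so $k\leqslant(1-3\varepsilon/4)N$ and $\Lambda\leqslant16\sqrt{3\rho}/(3\varepsilon)$. To return to $K$, apply the factor $1.05$ to the polynomials $\sum\pm g_j$.
\end{proof}

We shall also need, as a tool, what the case $k>N$ of Theorem~\ref{th-select} gives. Norming sets of size $O((n\log n)^d)$ on general sets and $O(n^d)$ on convex bodies are found in \cite{BBCL} and \cite{DP}, but these sizes are too large for our purpose. Multiplication by a reproducing kernel is used in a similar way in \cite{BV}.

\begin{lem}\label{lem-norming}
Let $K$ be compact, $n\geqslant0$ and $\eta\in(0,1]$. There is $Y\subset K$ with $|Y|\leqslant\lceil(1+\eta)h_K(n)\rceil$ and $\Vert p\Vert\leqslant C(d,\eta)\max_Y|p|$ for all $p\in\Pol_n$.
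\end{lem}

\begin{proof}
We may assume that $K$ is finite. Take $m=\lfloor\eta(n+1)/4d\rfloor$ and $n'=n$, so that $\rho\leqslant(5d/\eta)^d$ and $\dim V^+\leqslant(1+\eta/3)h_K(n)$. Use Lemma~\ref{lem-position} with any $W$. Apply Theorem~\ref{th-select} to $\sqrt{\mu_x}\psi_x^+$ and $\sqrt{\mu_x}\psi_x$ with $k=\lceil(1+\eta)h_K(n)\rceil$. We get a set $Y$ of at most $k$ points, and weights $\sigma_x$ on it, such that $\sum\sigma_xf(x)^2\geqslant\alpha|f|^2$ on $V^+$ and $\sum\sigma_xq(x)^2\leqslant\beta|q|^2$ on $V$. Here $\beta/\alpha\leqslant(12/\eta)^2$. For $p\in\Pol_n$ and $y\in K$, evaluate $p\hat\psi_y\in V^+$ at $y$ and use (a):
$$
p(y)^2|\psi_y|^2\leqslant3\rho|\psi_y|^2\,|p\hat\psi_y|^2\leqslant3\rho|\psi_y|^2\,\frac\beta\alpha\,\max_Yp^2.\qedhere
$$
\end{proof}

Suppose that a finite set $Y$ contains such a norming set. The Hahn--Banach theorem, applied at each point, gives an operator $R$ on $\ell_\infty(K)$ of norm at most $C(d,\eta)$ such that $Rf$ depends only on $f|_Y$, $Rf=f$ on $Y$, and $Rp=p$ for $p\in\Pol_n$. We call $R$ an \emph{extension from $Y$ for $\Pol_n$}.

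\section{Complemented basic sequences}

From now on $K$ is infinite and $h=h_K$. By Hilbert's theorem, $h(n)$ is given for large $n$ by a polynomial, which is not constant. Fix $\eta\leqslant1/10$ with $1/\eta\in\mathbb N$ and put $L=\eta^{-2}$. There is $n_*$ such that, for $n\geqslant n_*$,
\begin{equation}\label{eq-growth}
\begin{gathered}
h(n)\geqslant\eta^{-3},\qquad h(2n)\geqslant1.9\,h(n),\qquad h(Ln)\geqslant h(n)/\eta,\\
h(\lfloor(1+5\eta)n\rfloor)\geqslant(1+4\eta)h(n).
\end{gathered}
\end{equation}
The letter $C$ denotes constants depending only on $d$ and $\eta$. Constants implied by $O(\eta)$ depend only on $d$.

\begin{prop}\label{prop-segment}
Let $n_0\geqslant n_*$ be a multiple of $1/\eta$, let $T\geqslant1$ and $n_T=L^Tn_0$. Let $Y_0\subset K$ with $|Y_0|\leqslant(1+3\eta)h(n_0)$. There is a subspace $F\subset\Pol_{n_T}$ of functions vanishing on $Y_0$ such that
\begin{enumerate}
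\item[(1)] $F$ has a basis with basis constant at most $C$;
\item[(2)] for $n_0\leqslant\nu\leqslant n_T$, this basis begins with at least $(1-O(\eta))h(\nu)-h(n_0)$ elements of $\Pol_\nu$;
\item[(3)] there is a projection of norm at most $C$ from $\ell_\infty(K)$ onto $F$.
\end{enumerate}
\end{prop}

The point is that $C$ does not depend on $T$. Properties (1) and (2) alone follow by stacking blocks of interpolating polynomials, but the natural projections onto such a stack may grow with the number of blocks. To prevent this, we modify a small part of each block so that it can subtract a small multiple of the earlier partial sums. The subtraction comes with a delay, which the next lemma handles.

\begin{lem}\label{lem-delay}
Let $m_{s,t}\geqslant0$ be given for integers $s<t$, with $\sum_{s\leqslant r<t}m_{s,t}\leqslant1/4$ for every $r$. Put $\Omega_s=\sum_{t>s}m_{s,t}$. Suppose that $x_t=0$ for $t\leqslant0$ and that
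$$
\Big|x_t-x_{t-1}+\sum_{s<t}m_{s,t}x_s\Big|\leqslant b\Big(\sum_{s<t}m_{s,t}+\Omega_t\Big)\qquad(1\leqslant t\leqslant T).
$$
Then $\max_{t\leqslant T}|x_t|\leqslant5b$.
\end{lem}

\begin{proof}
Let $a=\max_{t\leqslant T}|x_t|$. We can write
$$
x_t-x_{t-1}=-\sum_{s<t}m_{s,t}(x_s+\xi_{s,t})+\Omega_t\xi_t,\qquad|\xi_{s,t}|,|\xi_t|\leqslant b.
$$
Set $\xi_{s,t}=0$ for $t>T$ and $y_r=x_r-\sum_{s\leqslant r<t}m_{s,t}(x_s+\xi_{s,t})$. Then $|y_r-x_r|\leqslant(a+b)/4$ and
$$
(1+\Omega_r)y_r=y_{r-1}+\Omega_r(y_r-x_r+\xi_r)-\sum_{t>r}m_{r,t}\xi_{r,t}.
$$
By induction from $r=0$, we get $|y_r|\leqslant2b+(a+b)/4$. Hence $a\leqslant2b+(a+b)/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-segment}]
Replace $K$ by a finite subset which contains $Y_0$ and preserves the norm on $\Pol_{n_T}$ up to a factor $2$. This does not change $h(n)$ for $n\leqslant n_T$. We use three parameters $\gamma,\kappa\in(0,1]$ and $q\geqslant3$, chosen later in the order $\gamma$, $q$, $\kappa$. Until they are fixed, the constants $C$ do not depend on them.

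Put $n_t=L^tn_0$. For $1\leqslant t\leqslant T$, let $Y_t$ be the union of $Y_{t-1}$ and a set given by Lemma~\ref{lem-norming} for $\Pol_{n_t}$. By \eqref{eq-growth}, $|Y_t|\leqslant(1+3\eta)h(n_t)$. Let $R_t$ be an extension from $Y_t$ for $\Pol_{n_t}$.

\medskip\noindent\emph{Step 1: the blocks.}
Fix $t$ and write $n=n_{t-1}$. Let $l_t=n_{t-q}$ if $t>q$, and $l_t=0$ otherwise. We apply Proposition~\ref{prop-main} several times, always with $n'=n_t$.

First take $2n$ and $n$ as the large and the small degree, $Y=Y_{t-1}$ and $k=\lfloor\eta h(n)\rfloor$. Here $N\geqslant h(n)/2$. Keep $\lceil k/2\rceil$ nodes satisfying (iii) with $l=l_t$, and call this set $Z_t^0$. For $z\in Z_t^0$, let $w_z=g_z^2\in\Pol_{6n}$, where $g_z$ is the polynomial attached to $z$.

Next put $\nu_i=(1+i\eta)n$. For $i=1,\dots,(L-1)/\eta$ in turn, take the degrees $\nu_{i-1}$ and $\eta n$, and let $Y$ consist of $Y_{t-1}$ and the nodes already kept in this block. If $N<\eta h(\nu_{i-1})$, do nothing. Otherwise take $k=\lfloor(1-\eta)N\rfloor$, keep all the new nodes $z$, and put $w_z=g_z\in\Pol_{\nu_i}$. In either case, after stage $i$,
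\begin{equation}\label{eq-count}
|Y_{t-1}|+\#\{\text{nodes kept in the block}\}\geqslant(1-\eta)h(\nu_{i-1})-1 .
\end{equation}

There are at most $C$ applications, and in each of them $\rho$ and $\Lambda$ are at most $C$. Let $Z_t$ be the set of all kept nodes, and put $J_tc=\sum c_zw_z$ for $c\in\ell_\infty(Z_t)$. Let $u_t$ be the average of the polynomials $u$, and $A_t$ the average of the operators $AR_t$, over these applications. The matrix $(w_z(z'))$ is block triangular, with at most $C$ diagonal blocks, each equal to the identity. Therefore
\begin{gather}
J_tc\in\Pol_{n_t},\qquad|J_tc|\leqslant C\sqrt{u_t}\,\Vert c\Vert,\qquad\Vert c\Vert\leqslant C\Vert J_tc\Vert,\label{eq-J}\\
u_t\in\Pol_{2n_t},\qquad0\leqslant u_t\leqslant1,\qquad u_t|_{Y_{t-1}}=0.\notag
\end{gather}
We regard $A_t$ as a map from $\ell_\infty(Y_t)$ to $\Pol_{3n_t}$. It satisfies $|A_tv|\leqslant Cu_t\Vert v\Vert$, and $A_t(p|_{Y_t})=u_tp$ for $p\in\Pol_{n_t}$.

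Let $\theta_t=\sum_{z\in Z_t^0}w_z$, so that $0\leqslant\theta_t\leqslant C$. For a function $f$, let $r_tf\in\ell_\infty(Z_t)$ equal $f$ on $Z_t^0$ and $0$ elsewhere. Parts (i) and (iii) give
\begin{equation}\label{eq-local}
|J_tr_tp-\theta_tp|\leqslant CL^{-q/2}\sqrt{u_t}\,\Vert p\Vert\qquad(p\in\Pol_{l_t}).
\end{equation}

\medskip\noindent\emph{Step 2: the modification.}
For $1\leqslant s\leqslant T$ and any $t\geqslant s+3$, put
$$
\omega_{s,t}=2^{s-t}\big(1-(1-u_s)^{4^{t-s}}\big),\qquad B_{s,t}=\frac{\omega_{s,t}}{u_s}A_s,
$$
and let $\omega_{s,t}=0$ for all other pairs. The quotient is a polynomial in $u_s$. So $B_{s,t}$ maps $\ell_\infty(Y_s)$ into $\Pol_{n_t}$, and
\begin{equation}\label{eq-B}
|B_{s,t}v|\leqslant C\omega_{s,t}\Vert v\Vert,\qquad B_{s,t}(p|_{Y_s})=\omega_{s,t}\,p\quad(p\in\Pol_{n_s}).
\end{equation}
We also have
\begin{equation}\label{eq-omega}
\sum_{s\leqslant r<t}\omega_{s,t}\leqslant2\quad\text{for every }r,\qquad\sum_t\omega_{s,t}\geqslant\frac{\sqrt{u_s}}{16}.
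\end{equation}
The first bound follows from $\omega_{s,t}\leqslant2^{s-t}$. For the second, at a point where $u_s>0$, keep only the first $t\geqslant s+3$ with $4^{t-s}u_s\geqslant1$.

Apply Lemma~\ref{lem-norming}, with parameter $1$, to the set $Z_t^0$. It gives a subset of at most $2h(l_t)\leqslant2\eta^2h(n_{t-1})$ points, and an extension $R$ from it for $\Pol_{l_t}$. By \eqref{eq-growth}, the number of remaining points of $Z_t^0$ is at least
$$
1.5\,\eta^2h(n_{t-1})\geqslant\sum_{1\leqslant s\leqslant t-3}|Y_s|.
$$
Choose among them disjoint copies of the sets $Y_s$, $1\leqslant s\leqslant t-3$. Let $\iota_{s,t}:\ell_\infty(Y_s)\to\ell_\infty(Z_t)$ place a vector on the copy of $Y_s$, with zeros elsewhere. For $c\in\ell_\infty(Z_t)$, let $\pi_{s,t}c$ be the restriction of $c-R(c|_{Z_t^0})$ to that copy. Then
\begin{equation}\label{eq-pi}
\Vert\pi_{s,t}\Vert\leqslant C,\qquad\pi_{s,t}\iota_{s',t}=\delta_{ss'}Id,\qquad\pi_{s,t}r_tp=0\quad(p\in\Pol_{l_t}).
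\end{equation}
Define $E_t:\ell_\infty(Z_t)\to\Pol_{n_t}$ by
$$
E_t=J_t+\gamma\sum_{1\leqslant s\leqslant t-3}B_{s,t}\pi_{s,t},
$$
and let $F$ be the sum of the ranges of $E_1,\dots,E_T$. Its elements vanish on $Y_0$.

\medskip\noindent\emph{Step 3: proof of \textup{(1)} and \textup{(2)}.}
Let $f=\sum_tE_tc_t$, $f_r=\sum_{t\leqslant r}E_tc_t$ and $\lambda=\max_t\Vert c_t\Vert$. On $Y_r$, the ranges of $J_t$ for $t>r$ and of $B_{s,t}$ for $s>r$ vanish. By \eqref{eq-B} and \eqref{eq-omega}, $|f-f_r|\leqslant C\gamma\lambda$ on $Y_r$. Since $f_r\in\Pol_{n_r}$, we get $\Vert f_r\Vert\leqslant C(\Vert f\Vert+\gamma\lambda)$. Then \eqref{eq-J} gives
$$
\Vert c_t\Vert\leqslant C\big(\Vert f_t-f_{t-1}\Vert+C\gamma\lambda\big)\leqslant C(\Vert f\Vert+\gamma\lambda).
$$
Fix $\gamma$, depending only on $d$ and $\eta$, so small that the last term can be absorbed. We obtain
\begin{equation}\label{eq-basic}
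\Vert c_t\Vert\leqslant C\Vert f\Vert,\qquad\Vert f_r\Vert\leqslant C\Vert f\Vert .
\end{equation}
As $\Vert E_t\Vert\leqslant C$, the images of the coordinate vectors, listed block after block and in any order within a block, form a basis of $F$ with constant at most $C$.

Within block $t$, list first the nodes outside $Z_t^0$, in order of construction. The corresponding basis vectors are the unmodified $w_z$. For $n_{t-1}\leqslant\nu\leqslant n_t$, \eqref{eq-count} and Lemma~\ref{lem-hilbert} show that the block begins with at least $(1-O(\eta))h(\nu)-h(n_{t-1})$ elements of $\Pol_\nu$. This is (2) when $t=1$. When $t\geqslant2$, the same bound and \eqref{eq-growth} show that the previous block adds at least $(1-O(\eta))h(n_{t-1})$ elements, and (2) follows again.

\medskip\noindent\emph{Step 4: proof of \textup{(3)}.}
By \eqref{eq-basic} and the Hahn--Banach theorem, the maps $f\mapsto c_t$ and $f\mapsto f_t$ extend from $F$ to linear maps on $\ell_\infty(K)$ of norm at most $C$, with values in $\ell_\infty(Z_t)$ and $\ell_\infty(K)$. Call them $f\mapsto c_t^0$ and $f\mapsto f_t^0$. Put $S_t=f_t^0=0$ for $t\leqslant0$, and define recursively $S_t=S_{t-1}+E_t\tilde c_t$, where
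$$
\tilde c_t=c_t^0+\kappa\,r_t(f^0_{t-q}-S_{t-q})+\frac\kappa{10}\sum_{1\leqslant s\leqslant t-3}\iota_{s,t}\big((f_s^0-S_s)|_{Y_s}\big).
$$
If $f\in F$, then $S_t=f_t$ by induction. So $f\mapsto S_T$ is a projection onto $F$, and it remains to bound it.

Let $\Vert f\Vert\leqslant1$ and $a=\max_t\Vert S_t\Vert$. The terms of $\tilde c_t$ which do not involve the $S_s$ have total norm at most $C$. Since $S_s\in\Pol_{n_s}$, \eqref{eq-B} and \eqref{eq-pi} give
\begin{align*}
E_tr_tS_{t-q}&=J_tr_tS_{t-q},\\
E_t\sum_s\iota_{s,t}(S_s|_{Y_s})&=J_t\sum_s\iota_{s,t}(S_s|_{Y_s})+\gamma\sum_s\omega_{s,t}S_s .
\end{align*}
The first term on the right of the second line is at most $a\theta_t$ in modulus, because the $w_z$ with $z\in Z_t^0$ are nonnegative. Together with \eqref{eq-J} and \eqref{eq-local}, this yields the pointwise inequality
\begin{multline*}
\Big|S_t-S_{t-1}+\kappa\theta_tS_{t-q}+\frac{\gamma\kappa}{10}\sum_s\omega_{s,t}S_s\Big|\\
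\leqslant C\Big(\sqrt{u_t}+\sum_s\omega_{s,t}\Big)+C\kappa L^{-q/2}a\sqrt{u_t}+\frac a{10}\kappa\theta_t .
\end{multline*}

Fix a point of $K$. Let $m_{s,t}=\gamma\kappa\,\omega_{s,t}/10$, increased by $\kappa\theta_t$ when $s=t-q$ and $1\leqslant t\leqslant T$. By \eqref{eq-omega},
$$
\Omega_t\geqslant\frac{\gamma\kappa\sqrt{u_t}}{160}\quad(1\leqslant t\leqslant T),\qquad\sum_{s\leqslant r<t}m_{s,t}\leqslant\frac\kappa5+Cq\kappa .
$$
Choose $q$ so that $160\,CL^{-q/2}\leqslant\gamma/10$, and then $\kappa$ so that $\kappa/5+Cq\kappa\leqslant1/4$. Lemma~\ref{lem-delay} applies with $b=160C/(\gamma\kappa)+a/10$. Taking the maximum over $K$ gives $a\leqslant800C/(\gamma\kappa)+a/2$. Thus $a$ is bounded in terms of $d$ and $\eta$ only.
\end{proof}

\section{Proof of Theorem~\ref{th-basis}}

We place the spaces of Proposition~\ref{prop-segment} one after another and insert further polynomials between them to make the system complete. The insertion adapts ideas of Johnson--Rosenthal--Zippin \cite{JRZ} and Pe\l czy\'nski's decomposition method. We begin with two elementary lemmas.

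\begin{lem}\label{lem-U}
Let $X\subset K$ be finite and $n\geqslant0$. There are a finite set $S$ with $X\subset S\subset K$ and a polynomial-valued map $U:\ell_\infty(S)\to C(K)$ such that $\Vert U\Vert\leqslant3$, $(Uv)|_S=v$ for all $v$, and $U(p|_S)=p$ for $p\in\Pol_n$.
\end{lem}

\begin{proof}
Enlarge $X$ so that restriction of $\Pol_n$ to $X$ has a left inverse $\Gamma:\ell_\infty(X)\to\Pol_n$. Let $S\supset X$ be a fine net. Take a continuous partition of unity with small supports, indexed by $S$, each function being $1$ at its own point. Approximate these functions by polynomials with the same values on $S$. This gives $U_0$ of norm at most $2$ with $(U_0v)|_S=v$ and $\Vert p-U_0(p|_S)\Vert\leqslant\Vert p\Vert/\Vert\Gamma\Vert$ on $\Pol_n$. Put $Uv=U_0v+p-U_0(p|_S)$, where $p=\Gamma(v|_X)$.
\end{proof}

\begin{lem}\label{lem-shift}
Let $\ell_\infty^k=H\oplus G$ with $\dim G=r$. Suppose that the projection onto $G$ along $H$ has norm at most $\lambda$, and that $G$ has a basis with constant at most $\lambda$. Then $H\oplus_\infty\ell_\infty^{r(k+1)}$ is isomorphic to $\ell_\infty^{k(r+1)}$, with a constant depending only on $\lambda$.
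\end{lem}

\begin{proof}
Normalize the basis $v_1,\dots,v_r$. Let $P_i$ be the projection onto $H+\operatorname{span}(v_1,\dots,v_i)$ along the other basis vectors. To $x_0\in H$, $x_1,\dots,x_r\in\ell_\infty^k$ and $t\in\ell_\infty^r$ associate
$$
y_{i-1}=P_{i-1}x_{i-1}+t_iv_i+(Id-P_i)x_i\quad(1\leqslant i\leqslant r),\qquad y_r=x_r.
$$
The inverse is given by $x_0=P_0y_0$, $x_i=P_iy_i+(Id-P_i)y_{i-1}$ and $t_iv_i=(P_i-P_{i-1})y_{i-1}$. Both maps are bounded in terms of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-basis}]
Choose $\eta$ small in terms of $d$ and $\varepsilon$. Increase $n_*$ so that $h(\lfloor(1+\varepsilon)n\rfloor)\geqslant(1+\varepsilon/2)h(n)$ for $n\geqslant n_*$.

We construct multiples $m_0<m_1<\cdots$ of $1/\eta$, with $m_0\geqslant n_*$, finite sets $X_j\subset K$, and projections $Q_j$ on $\ell_\infty(K)$ with ranges $G_j\subset\Pol_{m_j}$. They will have the following properties.
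\begin{itemize}
\item $|X_j|\leqslant(1+3\eta)h(m_j)$, and there is an extension $R_j$ from $X_j$ for $\Pol_{m_j}$.
\item $Q_jf$ depends only on $f|_{X_j}$.
\item For $j\geqslant1$, we have $\Vert Q_j\Vert\leqslant C$, and $G_j$ has some basis with constant at most $C$.
\end{itemize}
To start, take $X_0$ from Lemma~\ref{lem-norming}, and let $Q_0$ be any projection onto $G_0=\Pol_{m_0}$ depending only on the values on $X_0$.

\medskip\noindent\emph{The inductive step.}
Suppose that step $j$ is done. Apply Lemma~\ref{lem-U} to $X_j$ and $m_j$, and write $Af=f|_S$. Then $AU=Id$, $Q_jUA=Q_j$, and $UAp=p$ on $\Pol_{m_j}$. Put $r=\dim G_j$ and $k=|S|+r(|S|+1)$. Choose $T\geqslant1$ so large that $m'=L^Tm_j$ exceeds the degrees occurring in $U$, and $k\leqslant\eta h(m')$.

Let $F$ and a projection $D_0$ onto it be given by Proposition~\ref{prop-segment} with $n_0=m_j$ and $Y_0=X_j$. Let $Y'$ be the union of $S$ and a set given by Lemma~\ref{lem-norming} for $\Pol_{m'}$, so that $|Y'|\leqslant(1+2\eta)h(m')$. Let $R'$ be an extension from $Y'$ for $\Pol_{m'}$. Since $F$ vanishes on $X_j$, the operator
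$$
D=D_0(Id-R_j)R'
$$
is a projection onto $F$ of norm at most $C$. It annihilates $\Pol_{m_j}$, depends only on the values on $Y'$, and satisfies $Q_jD=0$.

Put $m_{j+1}=(1+6\eta)m'$. Pass to a finite subset of $K$ which contains $Y'$ and preserves the norm on $\Pol_{m_{j+1}}$ up to a factor $2$. Apply Proposition~\ref{prop-main} there with $Y=Y'$, $n=n'=(1+5\eta)m'$ and $m=\eta m'$. By \eqref{eq-growth}, $N\geqslant2\eta h(m')\geqslant2k$, so $\Lambda\leqslant C$.

Split the $k$ nodes into a group of size $|S|$, which we identify with $S$, and a group of size $r(|S|+1)$. For $i=1,2$, let $J_ic=\sum c_zg_z$, the sum being over group $i$, and let $J_i^-f$ be the restriction of $f-R'f$ to that group. These maps have norm at most $C$, and
$$
J_i^-J_{i'}=\delta_{ii'}Id,\qquad J_i^-|_{\Pol_{m'}}=0,\qquad AJ_i=0,\qquad DJ_i=Q_jJ_i=0 .
$$

With $M=ADU$, define
$$
\mathsf a=(Id-D)U(Id+M)+J_1M,\qquad\mathsf b=A(Id-D)+MJ_1^- .
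$$
Then $\mathsf{ba}=(Id-M)(Id+M)+M^2=Id$. So $\Pi=\mathsf{ab}$ is a projection of norm at most $C$, and its range is $C$-isomorphic to $\ell_\infty(S)$. The product of any two distinct projections among $D$, $\Pi$ and $J_2J_2^-$ is zero.

If $p\in\Pol_{m_j}$, then $\mathsf bp=Ap$ and $MAp=ADp=0$, so $\Pi p=p$. In particular $\Pi Q_j=Q_j$. Also $Q_jUM=Q_jDU=0$, whence $Q_j\mathsf a=Q_jU$ and $Q_j\Pi=Q_j$.

Let $X_{j+1}$ be the union of $X_j$ and a set given by Lemma~\ref{lem-norming} for $\Pol_{m_{j+1}}$. It has the required size by \eqref{eq-growth}. Put
$$
Q_{j+1}=(D+\Pi+J_2J_2^-)R_{j+1}.
$$
This is a projection onto $G_{j+1}=F\oplus\operatorname{Im}\Pi\oplus\operatorname{Im}J_2$. None of the bounds on $D$, $\Pi$, $J_2$ and $J_2^-$ involves $\Vert Q_j\Vert$. Hence $\Vert Q_{j+1}\Vert\leqslant C$ and $G_{j+1}$ has a basis with constant at most $C$, with no growth in $j$. Finally, $Q_jR_{j+1}=Q_j$, so
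$$
Q_jQ_{j+1}=Q_{j+1}Q_j=Q_j,\qquad\Pol_{m_j}\subset G_{j+1}.
$$

\medskip\noindent\emph{The basis.}
By Weierstrass's theorem, $\bigcup G_j$ is dense in $C(K)$. The uniformly bounded commuting projections $Q_j$ thus define a Schauder decomposition of $C(K)$. Its first block is $G_0$, and the following ones are
$$
\operatorname{Im}(Q_{j+1}-Q_j)=F\oplus\big(H\oplus\operatorname{Im}J_2\big),\qquad H=\operatorname{Im}(\Pi-Q_j).
$$
Apply Lemma~\ref{lem-shift} to $\operatorname{Im}\Pi=H\oplus G_j$. It shows that $H\oplus\operatorname{Im}J_2$ has a basis whose constant is bounded independently of $j$. List first a basis of $G_0$ in order of degree. Then, for each $j$, list the basis of $F$ followed by that of $H\oplus\operatorname{Im}J_2$. The result is a Schauder basis of $C(K)$.

\medskip\noindent\emph{The degrees.}
By Proposition~\ref{prop-segment}(2), \eqref{eq-growth} and Lemma~\ref{lem-hilbert},
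$$
\dim G_{j+1}\geqslant\dim F\geqslant(1-O(\eta))h(m_{j+1}),
$$
while $\dim G_0=h(m_0)$. For $m_j\leqslant\nu\leqslant m'$, the basis begins with at least
$$
\dim G_j+(1-O(\eta))h(\nu)-h(m_j)\geqslant(1-O(\eta))h(\nu)
$$
elements of $\Pol_\nu$. For $m'\leqslant\nu\leqslant m_{j+1}$, the same conclusion follows from the bound on $\dim F$.

Let $n>m_0$ and $\nu=\lfloor(1+\varepsilon)n\rfloor$. By the choice of $\eta$ and $n_*$, we have $(1-O(\eta))h(\nu)\geqslant h(n)$. So the first $h(n)$ basis vectors have degree at most $(1+\varepsilon)n$. For $n\leqslant m_0$ they have degree at most $n$, by the choice of the basis of $G_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMO} J. Antezana, J. Marzo and J. Ortega-Cerd\`a, Interpolation by multivariate polynomials in convex domains, arXiv:2101.08064.

\bibitem{Ba} F. Barthe, On a reverse form of the Brascamp--Lieb inequality, \emph{Invent. Math.} 134 (1998).

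\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava, Twice-Ramanujan sparsifiers, \emph{SIAM J. Comput.} 41 (2012).

\bibitem{Be} S. Bernstein, Sur une modification de la formule d'interpolation de Lagrange, \emph{Comm. Soc. Math. Kharkow} 5 (1932).

\bibitem{BDP} V. Bilet, O. Dovgoshey and J. Prestin, Boundedness of Lebesgue constants and interpolating Faber bases, arXiv:1610.05026.

\bibitem{BBCL} T. Bloom, L. Bos, J.-P. Calvi and N. Levenberg, Polynomial interpolation and approximation in $\mathbb C^d$, arXiv:1111.6418.

\bibitem{BV} L. Bos and M. Vianello, Tchakaloff polynomial meshes, \emph{Ann. Polon. Math.} 122 (2019).

\bibitem{BDM} C. Boutsidis, P. Drineas and M. Magdon-Ismail, Near-optimal column-based matrix reconstruction, \emph{SIAM J. Comput.} 43 (2014).

\bibitem{DP} F. Dai and A. Prymak, Optimal polynomial meshes exist on any multivariate convex domain, arXiv:2205.14111.

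\bibitem{Er} P. Erd\H{o}s, On some convergence properties of the interpolation polynomials, \emph{Ann. of Math.} 44 (1943).

\bibitem{Fa} G. Faber, \"Uber die interpolatorische Darstellung stetiger Funktionen, \emph{Jahresber. Deutsch. Math.-Verein.} 23 (1914).

\bibitem{Fo} J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, \emph{J. Comput. System Sci.} 65 (2002).

\bibitem{JRZ} W. B. Johnson, H. P. Rosenthal and M. Zippin, On bases, finite dimensional decompositions and weaker structures in Banach spaces, \emph{Israel J. Math.} 9 (1971).

\bibitem{KW} J. Kiefer and J. Wolfowitz, The equivalence of two extremum problems, \emph{Canad. J. Math.} 12 (1960).

\bibitem{KPS} T. Kilgore, J. Prestin and K. Selig, Orthogonal algebraic polynomial Schauder bases of optimal degree, \emph{J. Fourier Anal. Appl.} 2 (1996).

\bibitem{LO} N. Lev and J. Ortega-Cerd\`a, Equidistribution estimates for Fekete points on complex manifolds, arXiv:1210.8059.

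\bibitem{LS} R. A. Lorentz and A. A. Sahakian, Orthogonal trigonometric Schauder bases of optimal degree for $C(0,2\pi)$, \emph{J. Fourier Anal. Appl.} 1 (1994).

\bibitem{MO} J. Marzo and J. Ortega-Cerd\`a, Equidistribution of Fekete points on the sphere, \emph{Constr. Approx.} 32 (2010).

\bibitem{Pr1} A. A. Privalov, Growth of the degrees of polynomial bases and approximation of trigonometric projectors, \emph{Mat. Zametki} 42 (1987).

\bibitem{Pr2} A. A. Privalov, Growth of the degrees of polynomial bases, \emph{Mat. Zametki} 48 (1990).

\bibitem{Sk} M. Skopina, Orthogonal polynomial Schauder bases in $C[-1,1]$ with optimal growth of degrees, \emph{Sb. Math.} 192 (2001).

\bibitem{SS} D. A. Spielman and N. Srivastava, An elementary proof of the restricted invertibility theorem, \emph{Israel J. Math.} 190 (2012).

\bibitem{Yo} P. Youssef, A note on column subset selection, \emph{Int. Math. Res. Not. IMRN} (2014).

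\end{thebibliography}

\end{document}
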